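# Global solutions and sharp kernel dependence for the Westervelt equation with fractional-type dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaltenbacher, Meliani and Nikolić proved that, for short times, solutions of the Westervelt equation with memory depend on the kernel with Hölder exponent 1/2. They left global existence open. We prove small-data global existence for a class of kernels containing all their Abel and Mittag-Leffler kernels. We show that the optimal Hölder exponent is 2/3, on finite intervals and on the half-line. We also determine the exact rates of both vanishing-relaxation limits. When the limit equation is dissipative, the rate is uniform in time.

## 1. Setting and results

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded $C^3$ domain, and let $k\in\mathbb R$ and $0<T\le\infty$. We study

$$((1+2ku)u_t)_t-\Delta u-K*\Delta u_t=f,\qquad u|_{\partial\Omega}=0,\qquad (u,u_t)(0)=(u_0,u_1).\tag{W}$$

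Here $*$ is convolution on $[0,t]$. The sound speed has been set to 1 by dilating $\Omega$. A *kernel* is a real, locally integrable function on $[0,\infty)$ plus a real multiple of $\delta_0$. We write $\|\cdot\|_{\mathcal M}$ for total variation on $[0,T)$ and $\hat K$ for the Laplace transform. Set $g_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$ and $g_0=\delta_0$.

Let $A=-\Delta$ be the Dirichlet Laplacian, with orthonormal eigenfunctions $\phi_n$ and eigenvalues $\lambda_n$. Let $V_j$ be the associated Hilbert scale, with norm $\|v\|_j=\|A^{j/2}v\|_{L^2}$. Thus $V_1=H^1_0$, $V_2=H^2\cap H^1_0$, and $V_3=\{v\in H^3:v=\Delta v=0\text{ on }\partial\Omega\}$. As in [1], a *solution* belongs to
$$L^\infty(0,t;V_3)\cap W^{1,\infty}(0,t;V_2)\cap H^2(0,t;V_1)$$
for every finite $t\le T$. Put

$$\|v\|_{E(T)}=\sup_{0\le t<T}\big(\|v(t)\|_1^2+\|v_t(t)\|_0^2\big)^{1/2},$$

$$r_1=\|u_0\|_1+\|u_1\|_0+\|f\|_{L^2(0,T;V_0)},\qquad r_3=\|u_0\|_3+\|u_1\|_2+\|f\|_{H^1(0,T;V_1)}.$$

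The Mittag-Leffler kernels of [1] are multiples of $t^{b-1}E_{a,b}(-(t/\varepsilon)^a)$, with $a,b\in(0,1]$. With the normalizations of [1], a fixed $\kappa>0$, and $0<\varepsilon\le1$, they and their limits are

$$\begin{aligned}
&\text{(I)}\quad \beta=b-a\ge0: &&\hat K_\varepsilon(s)=\frac{\kappa s^{-\beta}}{1+(\varepsilon s)^a}, &&K_0=\kappa g_\beta;\\
&\text{(II)}\quad \gamma=a-b>0: &&\hat K_\varepsilon(s)=\frac{\kappa(\varepsilon s)^{\gamma}}{1+(\varepsilon s)^a}, &&K_0=0.
\end{aligned}$$

For fixed data, $u^K$ denotes the solution with kernel $K$, and $u^\varepsilon=u^{K_\varepsilon}$.

### 1.1 Previous results

Kaltenbacher, Meliani and Nikolić [1] assume a uniform bound on $\|K\|_{\mathcal M}$ and

$$\int_0^t (K*y)\,y\ \ge\ \eta\int_0^t|K*y|^2\qquad (t\le T,\ y\in L^2(0,T)).\tag{A}$$

They prove well-posedness for short $T$ and for data that are bounded in the high norm and small in the low norm. Their main result, Theorem 4.1, states that

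$$\|u^K-u^{\tilde K}\|_{E(T)}\lesssim\min\big\{\|K-\tilde K\|_{\mathcal M},\ \|1*(K-\tilde K)\|_{L^1(0,T)}^{1/2}\big\}.$$

This gives the rates $\varepsilon^{a/2}$ in case (I) and $\varepsilon^{\gamma/2}$ in case (II). They ask whether results global in time hold when the limit problem is dissipative.

The related well-posedness results [2, 3, 4] are local in time. For strong damping, $K=\kappa\delta_0$, global small solutions are known [5, 6]. Meliani and Said-Houari [7] prove global existence for a fractionally damped Jordan–Moore–Gibson–Thompson equation with a gradient nonlinearity, and leave the Westervelt nonlinearity open. There is also a classical global theory for one-dimensional viscoelasticity [8, 9]. For example, Londen [9] treats strongly positive kernels with integrable derivative, a condition that excludes Abel kernels. I know of no earlier global result for (W) with fractional damping, and no earlier lower bounds for the rates.

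### 1.2 New results

For $T<\infty$, let $\mathcal K(T,\eta)$ be the class of kernels satisfying (A). Call $K$ *subexponential* if $e^{-\sigma t}K$ has finite total variation for every $\sigma>0$. Let $\mathcal K(\infty,\eta)$ be the class of subexponential kernels with

$$\operatorname{Re}\hat K(s)\ \ge\ \eta\,\frac{|s|^2}{|1+s|^2}\Big(\frac1{|1+s|^2}+|\hat K(s)|^2\Big)\qquad(\operatorname{Re}s>0).\tag{G}$$

**Proposition 1.**

1. Let $K=\kappa_0\delta_0+K_c$, with $\kappa_0\ge0$ and $K_c$ locally integrable and completely monotone. Unless $K$ is a constant function, it satisfies (G) for some $\eta>0$.
2. The kernels (I), including $K_0$, satisfy (G) with $\eta$ independent of $\varepsilon$.
3. The kernels (II) satisfy (A) with $\eta$ independent of $\varepsilon$ and $T$. For each fixed $\varepsilon>0$ they also satisfy (G).

A constant kernel gives no dissipation: it only changes the sound speed and the source.

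**Theorem A (existence, including $T=\infty$).** Let $0<T\le\infty$ and $\eta>0$. There are $\mu_*,C>0$, depending only on $\Omega,T,\eta$, with the following property. If $K\in\mathcal K(T,\eta)$, $r_3<\infty$, and

$$|k|\,r_1^{1/4}r_3^{3/4}\le\mu_*,\tag{1}$$

then (W) has a unique solution on $[0,T)$. It satisfies $|2ku|\le\frac12$ and, for $j=1,3$,

$$\sup_{t<T}\big(\|u\|_j+\|u_t\|_{j-1}\big)+\|u_t\|_{L^2(0,T;V_{j-1})}+\|u_{tt}\|_{L^2(0,T;V_{j-2})}\le Cr_j.\tag{2}$$

As in [1], $r_3$ may be arbitrarily large provided $r_1$ is small.

**Theorem B (sharp dependence on the kernel).** The constants in Theorem A can be chosen so that, under (1), for all $K,\tilde K\in\mathcal K(T,\eta)$ and $0\le\gamma\le1$,

$$\|u^K-u^{\tilde K}\|_{E(T)}\le Cr_3\,\|g_\gamma*(K-\tilde K)\|_{\mathcal M}^{2/(2+\gamma)}.\tag{3}$$

In particular,
$$\|u^K-u^{\tilde K}\|_{E(T)}\le Cr_3\,\|1*(K-\tilde K)\|_{L^1(0,T)}^{2/3}.$$

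Each exponent is optimal. Given $\gamma,k,T$, $R>0$ and a sufficiently small $\eta$, no larger exponent is valid uniformly over data satisfying (1) and $r_3\le R$. This remains so for kernels of uniformly bounded total variation.

**Theorem C (exact relaxation rates).**

(I) Let $a\le b$. Assume (1) with $T=\infty$ and $\eta$ as in Proposition 1. Then all $u^\varepsilon$, $0\le\varepsilon\le1$, are global, and
$$\|u^\varepsilon-u^0\|_{E(\infty)}\le Cr_3\,\varepsilon^a.$$
If $u^0_t\not\equiv0$ on $(0,t)$, then $\liminf_{\varepsilon\to0}\varepsilon^{-a}\|u^\varepsilon-u^0\|_{E(t)}>0$.

(II) Let $\gamma=a-b>0$, $T<\infty$ and $R>0$. Taking the supremum over data satisfying (1) and $r_3\le R$,
$$\sup\|u^\varepsilon-u^0\|_{E(T)}\asymp R\,\varepsilon^{2\gamma/(2+\gamma)}\qquad(\varepsilon\to0).$$

The data have the same regularity as in [1]. The results compare as follows.

| | [1] | This paper |
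|---|---|---|
| Time interval | short | any finite $T$; $T=\infty$ under (G) |
| Exponent of $\Vert 1*(K-\tilde K)\Vert_{L^1}$ | $1/2$ | $2/3$, optimal |
| Rate in (I) | $\varepsilon^{a/2}$ | $\varepsilon^a$ on $[0,\infty)$, optimal |
| Rate in (II) | $\varepsilon^{\gamma/2}$ | $\varepsilon^{2\gamma/(2+\gamma)}$, optimal |

Testing with $\Delta^2u_t$, and using Agmon's inequality to place smallness in a low norm, follow [1, 10]. Condition (G) is modelled on the strong positivity of Nohel and Shea [11], which also underlies [7, 8, 9]. The main new tool is Lemma 4. It controls $u_t$ and $u_{tt}$ on the half-line without differentiating the equation and without integrability of $K$ or $u$.

## 2. Kernels

Let $\mathsf e(t)=e^{-t}$ for $t\ge0$, and define
$$Ly=\mathsf e*y,\qquad H=I-L.$$
Their symbols are $\ell=1/(1+s)$ and $h=s/(1+s)$. Both operators are contractions on $L^2(0,t)$ and commute with convolutions. Moreover,

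$$(Ly)_t=Hy,\qquad L(y_t)=Hy-\mathsf e\,y(0),\qquad y=Hy+1*Hy.\tag{4}$$

For $\operatorname{Re}s>0$ and $0\le\theta\le1$ we have $|s|^\theta\le|1+s|$ and $\operatorname{Re}s^{\pm\theta}\ge\cos(\theta\pi/2)|s|^{\pm\theta}$.

**Lemma 2.** Let $M,K_1,K_2$ be subexponential kernels. Suppose that $\operatorname{Re}\hat K_i\ge0$ and $|\hat M|^2\le c^2\operatorname{Re}\hat K_1\operatorname{Re}\hat K_2$ for $\operatorname{Re}s>0$. For Hilbert-valued $x,y\in L^2(0,t)$, the two integrals on the right below are nonnegative, and

$$\Big|\int_0^t(M*x,y)\Big|^2\le c^2\int_0^t(K_1*x,x)\int_0^t(K_2*y,y).$$

*Proof.* Extend $x,y$ by zero. With $s=\sigma+i\omega$, Plancherel's theorem gives
$$\int_0^te^{-2\sigma\tau}(M*x,y)\,d\tau=\frac1{2\pi}\int_{\mathbb R}\hat M(s)\,(\hat x(s),\hat y(s))\,d\omega.$$
The same formula holds for $K_i$. When $x=y$, the symbol may be replaced by its real part. Apply Cauchy–Schwarz in $\omega$ and let $\sigma\downarrow0$. ∎

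Take $K_1=K$, $K_2=\delta_0$ and $y=M*x$. It follows that $\operatorname{Re}\hat K\ge\eta|\hat K|^2$ implies (A), and that (G) implies

$$\int_0^t\big(\|HLx\|^2+\|H(K*x)\|^2\big)\le\frac2\eta\int_0^t(K*x,x).\tag{5}$$

**Lemma 3.** For $0\le\theta\le1$ there is a kernel $M_\theta$, of total variation at most 2 on $[0,\infty)$, with $\hat M_\theta=s^\theta/(1+s)$.

*Proof.* Take $M_0=\mathsf e$ and $M_1=\delta_0-\mathsf e$. For $0<\theta<1$, use
$$s^\theta=c_\theta\int_0^\infty(1-e^{-s\tau})\tau^{-1-\theta}d\tau,\qquad c_\theta=\theta/\Gamma(1-\theta).$$
Extend $\mathsf e$ by zero and set $M_\theta=c_\theta\int_0^\infty(\mathsf e-\mathsf e(\cdot-\tau))\tau^{-1-\theta}d\tau$. The bound follows from $\|\mathsf e-\mathsf e(\cdot-\tau)\|_{L^1}=2(1-e^{-\tau})$. ∎

We use two standard facts [12, Ch. 3]. First, $|E_{a,b}(-x)|\le C/(1+x)$ for $x\ge0$. Hence the kernels (I) and (II) are subexponential, and the kernels (II) are uniformly bounded in $L^1(0,\infty)$. Second, $1/(1+(\varepsilon s)^a)$ is the Laplace transform of a probability density $\pi_\varepsilon=\varepsilon^{-1}\pi_1(\cdot/\varepsilon)$.

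**Proof of Proposition 1.** *Part 1.* By Bernstein's theorem, $\hat K=\kappa_0+\int_{[0,\infty)}(s+\xi)^{-1}dm(\xi)$, where $m\ge0$ and $\int(1+\xi)^{-1}dm<\infty$. Either $\kappa_0>0$ or $m((0,\infty))>0$. Since $|s+\xi|\le(1+\xi)|1+s|$,
$$\operatorname{Re}\hat K\ge\kappa_0+\int\frac{\xi\,dm}{|s+\xi|^2}\ge c|\ell|^2$$
for some $c>0$. Using $|s+\xi|\ge|s|$ for $\xi\le1$ and Cauchy–Schwarz for $\xi>1$,
$$|h\hat K|\le\kappa_0+m([0,1])|\ell|+\Big(\int_{\xi>1}\frac{dm}\xi\Big)^{1/2}(\operatorname{Re}\hat K)^{1/2}\le C(\operatorname{Re}\hat K)^{1/2}.$$
These two bounds give (G).

*Part 2.* With $Z=1/\hat K$, condition (G) reads $\operatorname{Re}Z\ge\eta|h|^2(1+|\ell Z|^2)$. Here $\kappa Z=s^\beta+\varepsilon^as^b$ and $\beta<1$. Thus $\kappa|\ell Z|\le2$ and
$$\kappa\operatorname{Re}Z\ge\cos(\beta\pi/2)|s|^\beta\ge\cos(\beta\pi/2)|h|^2.$$

*Part 3.* Here $\kappa Z=(\varepsilon s)^{-\gamma}+(\varepsilon s)^b$ with $\gamma,b\in(0,1)$. Hence
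$$\kappa\operatorname{Re}Z\ge\min\{\cos(\gamma\pi/2),\cos(b\pi/2)\}>0,$$
which gives (A). For fixed $\varepsilon$ the function $h\ell Z$ is bounded, which gives (G). ∎

## 3. The dissipation estimate

Fix $K\in\mathcal K(T,\eta)$ and a finite $t\le T$. Write $[v]_j=\|v\|_{L^2(0,t;V_j)}$ and

$$\mathcal E_j(v)=\sup_{[0,t]}\big(\|v\|_j^2+\|v_t\|_{j-1}^2\big)^{1/2},\qquad \mathcal Q_j(v)=\sup_{\tau\le t}\Big(\int_0^\tau(K*v_t,v_t)_j\Big)^{1/2}.$$

In Sections 3–5, constants depend only on $\Omega,T,\eta$, and on $a,b,\kappa$ where these occur. **They do not depend on $t$.**

**Lemma 4.** Let $j\in\{1,3\}$, $v\in H^1(0,t;V_j)\cap C^1([0,t];V_{j-1})$ and $q\in C([0,t];V_{j-1})$. Suppose that $w=v_t+q$ belongs to $H^1(0,t;V_{j-2})$ and
$$w_t+Av+K*Av_t=G.$$
Then $[v_t]_{j-1}+[w_t]_{j-2}+[Lv_t]_j\le CS$, where
$$S=\mathcal E_j(v)+\mathcal Q_j(v)+\sup_{[0,t]}\|q\|_{j-1}+[q]_{j-1}+[HG]_{j-2}.$$

*Proof.* Put $z=Lv_t=Hv-\mathsf e\,v(0)$. Then
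$$v_t=z+z_t,\qquad z(0)=0,\qquad \sup_{[0,t]}\|z\|_j\le2\mathcal E_j(v).\tag{6}$$

Suppose first that $T<\infty$. Then $[v_t]_{j-1}+[z]_j+[v]_j\le C\mathcal E_j(v)$. Condition (A) gives $[K*v_t]_j\le C\mathcal Q_j(v)$, and (4) gives $[G]_{j-2}\le(1+T)[HG]_{j-2}$. The equation now bounds $w_t$.

Now let $T=\infty$. By (5),
$$[Hz]_j+[H(K*v_t)]_j\le CS.$$
Applying $H$ to the equation gives
$$Hw_t+Az=\Theta:=HG-\mathsf e\,Av(0)-AH(K*v_t),\qquad[\Theta]_{j-2}\le CS.\tag{7}$$
Applying $H$ once more gives $[H^2w_t]_{j-2}\le CS$. On the other hand, (4) yields
$$L^2w_t=Hz+HLq-(\mathsf e*\mathsf e)\,w(0),$$
so $[L^2w_t]_{j-2}\le CS$. Since
$$I=(H+L)^3=(H+3L)H^2+(3H+L)L^2,$$
we obtain $[w_t]_{j-2}\le CS$. Then (7) gives $[z]_j\le CS$.

Finally, use (6), integrate by parts, and apply $|(x,y)_{j-1}|\le\|x\|_{j-2}\|y\|_j$:
$$[v_t]_{j-1}^2=(w(t),z(t))_{j-1}+\int_0^t(w-w_t,z)_{j-1}-\int_0^t(q,v_t)_{j-1}\le CS^2+CS[v_t]_{j-1}.$$
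Hence $[v_t]_{j-1}\le CS$. ∎

## 4. Proof of Theorem A

For $d\le3$, the Agmon, Sobolev and interpolation inequalities give

$$\|y\|_{L^\infty}+\|y\|_{W^{1,3}}\le C\|y\|_{L^2}^{1/4}\|y\|_{H^2}^{3/4},\qquad\|y\|_{L^3}\le C\|y\|_{-1}^{1/4}\|y\|_1^{3/4}.\tag{8}$$

**Approximation.** Let $P$ be the orthogonal projection onto $\operatorname{span}(\phi_1,\dots,\phi_n)$. It is a contraction on every $V_j$. In this span we solve

$$u_{tt}+Au+K*Au_t=P\big(f-k(u^2)_{tt}\big),\qquad(u,u_t)(0)=(Pu_0,Pu_1).\tag{9}$$

Where $\|2ku\|_{L^\infty}<1$, the mass matrix $P(1+2ku)P$ is invertible. Picard iteration therefore gives a local $C^2$ solution. It continues as long as $(u,u_t)$ stays bounded and $\|2ku\|_{L^\infty}\le\frac12$.

For this solution, set
$$\mathcal D_j=[u_t]_{j-1}+[u_{tt}]_{j-2}+[Lu_t]_j,\qquad\mu=\mu(t)=|k|\,\mathcal E_1^{1/4}\mathcal E_3^{3/4}.$$
Applying (8) to $u$, $\nabla u$ and $u_t$ gives, on $[0,t]$,

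$$|k|\big(\|u\|_{W^{1,\infty}}+\|\Delta u\|_{L^3}+\|u_t\|_{L^\infty}+\|\nabla u_t\|_{L^3}\big)\le C\mu.\tag{10}$$

Assume $\mu(t)\le\mu_0$, where $\mu_0$ is a small constant. In particular, $|2ku|\le\frac12$.

**Energy estimates.** Take the $V_{j-1}$ inner product of (9) with $u_t$. For $j=1$,
$$k((u^2)_{tt},u_t)_0=\frac d{dt}\,k\!\int_\Omega uu_t^2+k\!\int_\Omega u_t^3.$$
For $j=3$, note that $(u^2)_{tt}=2uu_{tt}+2u_t^2\in V_2$, because $H^2$ is an algebra. Hence
$$k((u^2)_{tt},u_t)_2=\frac d{dt}\,k\!\int_\Omega u|\Delta u_t|^2+k\!\int_\Omega\big(3u_t\Delta u_t+4\nabla u\cdot\nabla u_{tt}+2u_{tt}\Delta u+4|\nabla u_t|^2\big)\Delta u_t.$$
By (10) and $H^1\subset L^6$, the last term in each identity is bounded in modulus by $C\mu(\|u_t\|_{j-1}^2+\|u_{tt}\|_{j-2}^2)$.

For $j=1$, the source contributes at most $r_1\mathcal D_1$. For $j=3$, take $z=Lu_t$ and use (6):
$$\Big|\int_0^\tau(Pf,u_t)_2\Big|=\Big|(Pf,z)_2(\tau)+\int_0^\tau(Pf-Pf_t,z)_2\Big|\le Cr_3(\mathcal E_3+\mathcal D_3).$$
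Integrating over $(0,\tau)$ and taking suprema over $\tau\le t$, we find

$$\mathcal E_j^2+\mathcal Q_j^2\le C\big(r_j^2+r_j(\mathcal E_j+\mathcal D_j)+\mu\mathcal D_j^2\big),\qquad j=1,3.\tag{11}$$

**Closing the estimates.** Multiplication by $u$ has norm at most $C\|u\|_{W^{1,\infty}}$ on $V_1$, and by duality on $V_{-1}$. Also $\|u_t^2\|_{j-2}\le C\|u_t\|_{L^\infty}\|u_t\|_{j-1}$. Thus $[k(u^2)_{tt}]_{j-2}\le C\mu\mathcal D_j$. Lemma 4 with $q=0$ gives
$$\mathcal D_j\le C(\mathcal E_j+\mathcal Q_j+r_j+\mu\mathcal D_j).$$
For $\mu_0$ small enough, this and (11) imply

$$\mathcal E_j+\mathcal Q_j+\mathcal D_j\le C_1r_j,\qquad j=1,3,\tag{12}$$

with $C_1\ge1$. Choose $\mu_*\le\mu_0/(2C_1)$. Then $\mu(0)\le\mu_0/2$, and by (12), $\mu(t)\le\mu_0$ implies $\mu(t)\le\mu_0/2$. By continuity, the approximation exists and satisfies (12) for every finite $t\le T$.

**Passage to the limit.** By (12) and the Arzelà–Ascoli theorem, a subsequence converges in $C([0,t];V_2)\cap C^1([0,t];V_1)$ for every finite $t\le T$. This suffices to pass to the limit in (9) in the sense of distributions. Weak lower semicontinuity gives (2), and the strong convergence preserves the bound on $\mathcal Q_1$. Together with (8), we obtain for the limit

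$$\begin{gathered}\mathcal Q_1(u)\le Cr_1,\\ \|u\|_{L^\infty L^\infty}+\|u_t\|_{L^\infty L^\infty}+\|u_t\|_{L^2L^\infty}+\|u_{tt}\|_{L^2L^3}\le Cr_1^{1/4}r_3^{3/4},\end{gathered}\tag{13}$$

where $L^pL^q=L^p(0,T;L^q(\Omega))$.

**Uniqueness.** Let $\tilde u$ be any solution with the same data and a kernel $\tilde K$. Put $v=u-\tilde u$, $J=\tilde K-K$ and $p=2k(uv_t+v\tilde u_t)$. Then

$$(v_t+p)_t+Av+K*Av_t=F:=J*A\tilde u_t,\qquad v(0)=v_t(0)=0.\tag{14}$$

Testing with $v_t$ gives, at time $\tau$,

$$\begin{aligned}\frac12\int_\Omega(1+2ku)v_t^2&+\frac12\|v\|_1^2+\int_0^\tau(K*v_t,v_t)_1\\&=\int_0^\tau(F,v_t)_0-k\int_0^\tau\!\!\int_\Omega\big((u_t+2\tilde u_t)v_t+2\tilde u_{tt}v\big)v_t.\end{aligned}\tag{15}$$

If $\tilde K=K$, then $F=0$. The function $\|u_t\|_{L^\infty}+\|\tilde u_t\|_{L^\infty}+\|\tilde u_{tt}\|_{L^3}$ is locally integrable in time, so Gronwall's inequality gives $v=0$. ∎

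## 5. Upper bounds

Let $u=u^K$ and $\tilde u=u^{\tilde K}$ be given by Theorem A, and keep the notation of (14). Set
$$X=\mathcal E_1(v)+\mathcal Q_1(v)+[v_t]_0,$$
where $\mathcal Q_1(v)$ is formed with $K$.

**Lemma 5.** If $\mu_*$ is small enough, then for every splitting $F=F_1+F_2$ with $F_1\in L^1(0,t;V_0)$ and $F_2\in L^2(0,t;V_{-1})$,

$$X^2\le C\Big(\|F_1\|_{L^1(0,t;V_0)}^2+[HF_2]_{-1}^2+\sup_{\tau\le t}\Big|\int_0^\tau(F_2,v_t)_0\Big|\Big).$$

*Proof.* Write $\|F_1\|$ for the $L^1(0,t;V_0)$ norm. By (13), applied to both solutions, the last term of (15) is at most $C\mu_*([v_t]_0^2+\mathcal E_1(v)[v_t]_0)$ in modulus. Therefore
$$\mathcal E_1(v)^2+\mathcal Q_1(v)^2\le C\mu_*X^2+C\|F_1\|X+C\sup_{\tau\le t}\Big|\int_0^\tau(F_2,v_t)_0\Big|.$$

By (4) and (14), Lemma 4 applies with $j=1$, $q=p-LF_1$ and $G=F_2+LF_1$. By (13) and Young's convolution inequality,
$$\sup\|p\|_0+[p]_0\le C\mu_*X,\qquad\sup\|LF_1\|_0+[LF_1]_0\le2\|F_1\|.$$
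Hence
$$[v_t]_0\le C\big(\mathcal E_1(v)+\mathcal Q_1(v)+\mu_*X+\|F_1\|+[HF_2]_{-1}\big).$$
Combine the two estimates and absorb the terms containing $X$. ∎

### Proof of (3)

Let $\rho=\|g_\gamma*J\|_{\mathcal M}$. By (2), we may assume $\rho\le1$. For $\nu>0$ put $\mathsf e_\nu(t)=\nu e^{-\nu t}$. Its transform is $\nu^\gamma s^{-\gamma}\hat M_\gamma(s/\nu)$, so Lemma 3 gives

$$\|\mathsf e_\nu*J\|_{L^1(0,T)}\le2\nu^\gamma\rho.\tag{16}$$

Write $A\tilde u_t=\mathsf e\,Au_1+y$. Then $y(0)=0$, and (2) gives $[y]_0+[y_t]_{-1}\le Cr_3$. Take
$$F_1=(\mathsf e*J)Au_1,\qquad F_2=J*y.$$
By (16), $\|F_1\|_{L^1(0,t;V_0)}\le2\rho r_3$.

Let $y_n=(y,\phi_n)_0$ and $\nu=\sqrt{\lambda_n}$. Since $y_n(0)=0$, we have $y_n=\mathsf e_\nu*(y_n+y_n'/\nu)$. Thus
$$\nu^{-\gamma}\|J*y_n\|_{L^2(0,t)}\le2\rho\,\|y_n+y_n'/\nu\|_{L^2(0,t)}.$$
Squaring and summing over $n$ gives $[F_2]_{-\gamma}\le C\rho r_3$, and hence also $[HF_2]_{-1}\le C\rho r_3$. By interpolation and (2),
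$$[v_t]_\gamma\le[v_t]_0^{1-\gamma/2}[v_t]_2^{\gamma/2}\le CX^{1-\gamma/2}r_3^{\gamma/2}.$$
Lemma 5 now yields
$$X^2\le C\rho^2r_3^2+C\rho\,r_3^{1+\gamma/2}X^{1-\gamma/2}.$$
Therefore $X\le Cr_3\rho^{2/(2+\gamma)}$. Let $t\uparrow T$. ∎

### Upper bounds in Theorem C

In case (II), $g_\gamma*K_\varepsilon=\kappa\varepsilon^\gamma\pi_\varepsilon$, and the zero kernel satisfies (A). The bound follows from (3).

In case (I), take $T=\infty$, $K=K_\varepsilon$ and $\tilde K=K_0$. Then

$$\hat J=(\varepsilon s)^a\hat K_\varepsilon=\kappa\varepsilon^as^{a-\beta}\hat\pi_\varepsilon.\tag{17}$$

Let $B=HLJ$ and $\theta=(1+a-\beta)/2\in(0,1]$. Comparing transforms gives $B=\kappa\varepsilon^aM_\theta*M_\theta*\pi_\varepsilon$. Hence $\|B\|_{L^1(0,\infty)}\le4\kappa\varepsilon^a$.

Use $J=HJ+LJ$ and $\tilde u_t=L(\tilde u_t+\tilde u_{tt})+\mathsf e\,u_1$ to split $F$ into
$$F_1=B\,Au_1,\qquad F_2=B*A(\tilde u_t+\tilde u_{tt})+(LJ)*A\tilde u_t.$$
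Since $H((LJ)*A\tilde u_t)=B*A\tilde u_t$, estimate (2) gives
$$\|F_1\|_{L^1(0,t;V_0)}+[HF_2]_{-1}\le C\varepsilon^ar_3.$$

To bound the last term in Lemma 5, we use the dissipation of both equations. By (17), $|\ell\hat J|\le\varepsilon^a|\hat K_\varepsilon|$. Thus (G) gives

$$|\hat B|^2\le C\varepsilon^{2a}\operatorname{Re}\hat K_\varepsilon.\tag{18}$$

Next, $\operatorname{Re}(1/\hat K_\varepsilon)\ge\kappa^{-1}\operatorname{Re}s^\beta$, so
$$\operatorname{Re}\hat K_\varepsilon\,\operatorname{Re}\hat K_0\ge|\hat K_\varepsilon|^2\operatorname{Re}s^\beta\,\operatorname{Re}s^{-\beta}\ge\cos^2(\beta\pi/2)\,|\hat K_\varepsilon|^2.$$
Consequently,

$$|\ell\hat J|^2\le C\varepsilon^{2a}\operatorname{Re}\hat K_0\,\operatorname{Re}\hat K_\varepsilon.\tag{19}$$

Apply Lemma 2 in $V_1$ twice: to (18) with the kernel pair $(\delta_0,K_\varepsilon)$, and to (19) with the pair $(K_0,K_\varepsilon)$. By (2) and (13),
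$$\Big|\int_0^\tau(F_2,v_t)_0\Big|\le C\varepsilon^a\Big([\tilde u_t+\tilde u_{tt}]_1+\Big(\int_0^\tau(K_0*\tilde u_t,\tilde u_t)_1\Big)^{1/2}\Big)\mathcal Q_1(v)\le C\varepsilon^ar_3X.$$
Lemma 5 gives $X\le C\varepsilon^ar_3$, uniformly in $t$. ∎

## 6. Lower bounds

### Theorem C(I)

Keep the notation of the preceding proof and fix a finite $t$. Choose an eigenpair $(\lambda,\phi)$ such that $y=(u^0_t,\phi)_0\not\equiv0$ on $(0,t)$. Note that $p=k((u+\tilde u)v)_t$. Test (14) with $\phi$, integrate twice in time, and use (17):

$$\big(v+k(u+\tilde u)v,\phi\big)_0+\lambda\,(g_2+1*K_\varepsilon)*(v,\phi)_0=\lambda\kappa\varepsilon^a\,\pi_\varepsilon*g_{2+\beta-a}*y.$$

On $[0,t]$ we have $0\le1*K_\varepsilon\le\kappa g_{1+\beta}(t)$. The left side is therefore bounded by $C(t,\lambda)\|v\|_{E(t)}$, uniformly in $\varepsilon$. The right side, divided by $\varepsilon^a$, converges pointwise to $\lambda\kappa\,g_{2+\beta-a}*y$. This function is not identically zero, because fractional integration is injective. ∎

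### Theorems B and C(II)

For $0\le\gamma\le1$, define kernels $J_\varepsilon$ and numbers $\rho_\varepsilon$ as follows.

- If $\gamma=0$, let $J_\varepsilon=\varepsilon\delta_0$ and $\rho_\varepsilon=\varepsilon$.
- If $0<\gamma<1$, let $J_\varepsilon$ be any family (II) with $a-b=\gamma$, and $\rho_\varepsilon=\varepsilon^\gamma$.
- If $\gamma=1$, let $J_\varepsilon(t)=\varepsilon^{-1}(1-t/\varepsilon)e^{-t/\varepsilon}$ and $\rho_\varepsilon=\varepsilon$. Here $\hat J_\varepsilon=\varepsilon s/(1+\varepsilon s)^2$, so $\operatorname{Re}(1/\hat J_\varepsilon)\ge2$.

Each family has uniformly bounded total variation on $[0,\infty)$ and satisfies $\|g_\gamma*J_\varepsilon\|_{\mathcal M}\le C\rho_\varepsilon$. Moreover, there is $c_0>0$ such that, for $\operatorname{Re}s>0$,

$$\operatorname{Re}\hat J_\varepsilon\ge c_0|\hat J_\varepsilon|^2,\qquad\text{and}\qquad|\hat J_\varepsilon(s)|\ge c_0\rho_\varepsilon|s|^\gamma\ \text{ if }|\varepsilon s|\le1.\tag{20}$$

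Let $K_*=\iota\,\mathsf e$, where $\iota=0$ if $T<\infty$ and $\iota=1$ if $T=\infty$. By (20) and $\operatorname{Re}\ell\ge|\ell|^2$, the kernels $K_*$ and $K_*+J_\varepsilon$ all lie in one class $\mathcal K(T,\eta)$. The next proposition therefore proves the remaining assertions of Theorems B and C.

**Proposition 6.** Fix $k\in\mathbb R$ and $R>0$. For every small $\varepsilon$ there are data satisfying (1), with $u_0=0$, $f=0$ and $r_3=R$, such that
$$\|u^{K_*+J_\varepsilon}-u^{K_*}\|_{E(T)}\ge cR\,\rho_\varepsilon^{2/(2+\gamma)}.$$
Here $c>0$ is independent of $\varepsilon$, and $r_1\to0$ as $\varepsilon\to0$.

*Proof.* Let $T_1=\min\{T,1\}$, and fix $\sigma\ge1$ with $e^{-\sigma T_1}\le1/24$. Let $N^2$ be the least eigenvalue of $A$ such that $c_0\rho_\varepsilon N^{2+\gamma}\ge9\sigma$, and let $\phi$ be a corresponding normalized eigenfunction. By Weyl's law, $\lambda_{n+1}/\lambda_n$ is bounded. Hence
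$$N\asymp\rho_\varepsilon^{-1/(2+\gamma)}\to\infty,\qquad\varepsilon N\to0.$$
Put $\omega=\sqrt{1+\iota}\,N$ and $s=\sigma+i\omega$. For small $\varepsilon$, (20) gives $N^2|\hat J_\varepsilon(s)|\ge9\sigma$.

*The linear mode.* For $K\in\{K_*,K_*+J_\varepsilon\}$, let $y_K$ solve, on $[0,\infty)$,

$$y''+N^2y+N^2K*y'=0,\qquad y(0)=0,\quad y'(0)=1.\tag{21}$$

Since $\operatorname{Re}\hat K\ge0$, Lemma 2 and the energy identity give $|y_K'|\le1$. The Laplace transform of $y_K'$ at $s$ is $1/D_K$, where $D_K=s+N^2/s+N^2\hat K(s)$. We compute
$$D_{K_*}=\frac{\sigma(\sigma+2i\omega)}{\sigma+i\omega}-\frac{\iota N^2}{s(1+s)}.$$
Thus $|D_{K_*}|\le2\sigma+1\le3\sigma$, and so $|D_{K_*+J_\varepsilon}|\ge6\sigma$. Splitting the Laplace integral at $T_1$ gives
$$\frac1{6\sigma}\le\Big|\frac1{D_{K_*}}-\frac1{D_{K_*+J_\varepsilon}}\Big|\le\frac1\sigma\Big(\sup_{[0,T_1]}|y_{K_*}'-y_{K_*+J_\varepsilon}'|+2e^{-\sigma T_1}\Big).$$
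Therefore

$$\sup_{[0,T_1]}|y_{K_*}'-y_{K_*+J_\varepsilon}'|\ge\frac1{12}.\tag{22}$$

*The nonlinear solution.* Take $u_1=RN^{-2}\phi$. Then $r_3=R$, $r_1=RN^{-2}$ and $r_1^{1/4}r_3^{3/4}=RN^{-1/2}$. So (1) holds for small $\varepsilon$.

Let $u=u^K$. The function $(u,\phi)_0-r_1y_K$ satisfies the equation in (21) with zero initial data and right side $-k((u^2)_{tt},\phi)_0$. By the energy identity, (2) and (13),

$$\begin{aligned}\sup_{[0,T_1]}|(u_t,\phi)_0-r_1y_K'|&\le2|k|\,\|(u^2)_{tt}\|_{L^1(0,T_1;L^2)}\\&\le C|k|\big(\|u\|_{L^\infty L^6}\|u_{tt}\|_{L^2L^3}+\|u_t\|_{L^\infty L^2}\|u_t\|_{L^\infty L^\infty}\big)\\&\le C|k|RN^{-1/2}\,r_1.\end{aligned}$$

This is $o(r_1)$ for both kernels. Together with (22), it gives, for small $\varepsilon$,
$$\|u^{K_*+J_\varepsilon}-u^{K_*}\|_{E(T)}\ge\frac{r_1}{24}=\frac{R}{24N^2}\ge cR\,\rho_\varepsilon^{2/(2+\gamma)}.\qquad∎$$

**Remark.** The data in Proposition 6 depend on $\varepsilon$, which is what is needed to test estimates that are uniform in the data. For $k=0$, a single datum already excludes every larger exponent. Choose $\varepsilon_m\to0$ so that the corresponding frequencies $N_m$ are distinct and $N_m\ge2^m$. With the corresponding eigenfunctions $\phi^{(m)}$, take $u_1=\sum_m m^{-1}N_m^{-2}\phi^{(m)}\in V_2$. The modes decouple, so by (22) the error at $\varepsilon_m$ is at least $N_m^{-2}/(12\log_2N_m)$.
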